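\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title{A short proof of the divisibility result for braids of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\DeclareMathOperator\Adj{Adj}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\card{card}
\DeclareMathOperator\tp{type}
\DeclareMathOperator\del{del}
\newcommand\eps{\varepsilon}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\SSym[1]{\mathfrak{S}_{#1}^{\pm}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\subjclass[2020]{20F36, 05A05, 52C35}

\begin{document}

\begin{abstract}
The Garside normal forms of positive braids of type $B_n$ are counted by the
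powers of an adjacency matrix $\Adj_{B_n}$. Using a Hopf algebra of signed
permutations, Foissy and Fromentin showed that the characteristic polynomial of
$\Adj_{B_n}$ divides that of $\Adj_{B_{n+1}}$. We give a short elementary proof.
It comes down to the fact that $m$ points cut an open interval into $m+1$ open
intervals. The argument also covers type $A$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(W_\Gamma,S)$ be a finite Coxeter system with graph $\Gamma$ and length
function $\ell$. A \emph{descent} of $w\in W_\Gamma$ is a generator $s$ such that
$\ell(ws)<\ell(w)$, and $\Des(w)$ is the set of descents of $w$. Dropping the
relations $s^2=1$ from the presentation of $W_\Gamma$ gives a presentation of the
\emph{positive braid monoid} of type $\Gamma$ \cite{BS,Del}. The Garside normal
form encodes each element of this monoid by a unique sequence $(w_1,\dots,w_d)$ of
non-trivial elements of $W_\Gamma$ in which $\Des(w_{i+1}^{-1})\subseteq\Des(w_i)$
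holds for all $i<d$. These sequences are paths in the directed graph on $W_\Gamma$
with adjacency matrix
\[
\Adj_\Gamma(u,v)=\begin{cases}1&\text{if $\Des(v^{-1})\subseteq\Des(u)$,}\\
0&\text{otherwise,}\end{cases}
\]
so the spectrum of $\Adj_\Gamma$ controls how their number grows with $d$.

P.~Dehornoy conjectured in \cite{Deh} that the characteristic polynomial of
$\Adj_{A_n}$ divides that of $\Adj_{A_{n+1}}$. F.~Hivert, J.-C.~Novelli and
J.-Y.~Thibon proved this in \cite{HNT}. They turn the matrices into an
endomorphism $\Phi$ of the Hopf algebra of free quasi-symmetric functions, and
find a surjective derivation $\partial$ of degree $-1$ that commutes with $\Phi$.
L.~Foissy and J.~Fromentin obtained the result for type $B$ in \cite{FF} by
carrying out this plan for signed permutations. Their proof establishes the
Leibniz rule for shuffle products, computes $\partial$ on the factors of
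$\Phi(\sigma)$, follows its effect on descent sets case by case, and obtains
surjectivity from two inductions. We know of no other proof for type $B$.

Our purpose is to prove the theorem of \cite{FF} without any of these steps. We
first replace $\Adj_{B_n}$ by a matrix $R_n$ of size $2^n$. This matrix acts on
certain symmetric functions on $\RR^n$, by summing them with signs over the faces
of an open cone. We then pass from rank $n$ to rank $n+1$ by the map
\[
(U_nf)(u_1,\dots,u_{n+1})=\sum_{j=1}^{n+1}f(u_1,\dots,u_{j-1},u_{j+1},\dots,u_{n+1}).
\]
A single evaluation shows that $U_n$ is injective. The relation
$R_{n+1}U_n=U_nR_n$ holds because deleting a coordinate sends a cone onto a cone,
with open intervals as fibres. The only outside result we use is that two matrix
products $PQ$ and $QP$ have the same characteristic polynomial up to a power
of~$x$.

Several ingredients come from earlier work. The idea of intertwining consecutive
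ranks by a deletion operator is due to \cite{HNT}. In fact, although we do not
need it, one can check that a change of basis turns the transpose of $U_n$ into
the map induced on descent sets by the derivation of \cite{FF}. The passage to a
matrix indexed by subsets is a variant of \cite[Lemma~2.12]{Deh}.
Lemma~\ref{L:Std} is the classical sorting of the faces of a Coxeter complex by
descents \cite{Bj}, and \cite[Lemma~3.3]{Deh} is a version of it for type $A$.
Lemma~\ref{L:Fibre} is an elementary case of Fubini's theorem for the Euler
characteristic \cite{Viro}. What we add is the description of $R_n$ and $U_n$ in
terms of faces, which makes both properties of $U_n$ apparent.

Section~1 contains the statement of the theorem and the reduction to $R_n$.
In Section~2 we write $R_n$ as a sum over faces. The theorem is proved in
Section~3, and Section~4 deals with types $A$ and $D$.

\section{Signed permutations and the adjacency matrix.}

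For integers $p$ and $q$, we write $[p,q]$ for the set of integers $i$ with
$p\leq i\leq q$. The symbol $\mathbf 1(\mathcal P)$ stands for $1$ if the
statement $\mathcal P$ is true and for $0$ if it is false. The rank $n$ is any
non-negative integer.

\subsection{The adjacency matrix}

\begin{defi}
Let $\SSym n$ be the group of \emph{signed permutations}, that is, of bijections
$\sigma$ of $[-n,n]$ such that $\sigma(-i)=-\sigma(i)$ for all $i$. We put
\[
\Des(\sigma)=\{i\in[0,n-1]\mid\sigma(i)>\sigma(i+1)\}.
\]
The matrix $\Adj_{B_n}$ is indexed by $\SSym n$ and has entries
\[
\Adj_{B_n}(\sigma,\tau)=\mathbf 1\big(\Des(\tau^{-1})\subseteq\Des(\sigma)\big).
\]
Its characteristic polynomial is denoted by $\chi_n$.
\end{defi}

The group $\SSym n$, of order $2^nn!$, is the Coxeter group of type $B_n$, and
these descent sets are those of the introduction \cite[Section~8.1]{BB}. The first
polynomials are
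\[
\chi_0=x-1,\qquad \chi_1=(x-1)^2,\qquad \chi_2=x^4(x-1)^3(x-3).
\]
Here is the result to be proved.

\begin{thrm}[Foissy and Fromentin \cite{FF}]
\label{T:Main}
For every $n\geq0$, the polynomial $\chi_n$ divides $\chi_{n+1}$ in $\ZZ[x]$.
\end{thrm}

\subsection{A smaller matrix}

\begin{defi}
Let $E_n$ be the space of $\QQ$-valued functions on the set of subsets of
$[0,n-1]$. For two such subsets $L$ and $K$, we put
\[
R_n(L,K)=(-1)^{|K|}\card\{\tau\in\SSym n\mid
L\cap\Des(\tau)=\emptyset\ \text{and}\ K\subseteq\Des(\tau^{-1})\}.
\]
The matrix $R_n$ acts on $E_n$ by $(R_nf)(L)=\sum_KR_n(L,K)f(K)$.
\end{defi}

\begin{exam}
\label{E:R}
With the subsets listed in the order $\emptyset,\{0\},\{1\},\{0,1\}$, one finds
\[
R_1=\begin{bmatrix}2&-1\\1&0\end{bmatrix},\qquad
R_2=\begin{bmatrix}8&-4&-4&1\\4&-1&-2&0\\4&-2&-1&0\\1&0&0&0\end{bmatrix}.
\]
\end{exam}

\begin{lem}
\label{L:Red}
We have $\chi_n(x)=x^{2^n(n!-1)}\det(xI-R_n)$.
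\end{lem}

\begin{proof}
By definition $R_n=PQ$, where
\[
P(L,\tau)=\mathbf 1\big(L\cap\Des(\tau)=\emptyset\big),\qquad
Q(\tau,K)=(-1)^{|K|}\,\mathbf 1\big(K\subseteq\Des(\tau^{-1})\big).
\]
The product in the other order is the transpose of $\Adj_{B_n}$, since
\[
(QP)(\tau,\sigma)=\sum_{K\subseteq\Des(\tau^{-1})\setminus\Des(\sigma)}(-1)^{|K|}
=\mathbf 1\big(\Des(\tau^{-1})\subseteq\Des(\sigma)\big).
\]
For a $p\times q$ matrix $P$ and a $q\times p$ matrix $Q$ with $p\leq q$, one has
$\det(xI-QP)=x^{q-p}\det(xI-PQ)$ \cite[Theorem~1.3.22]{HJ}. Here $p=2^n$ and
$q=2^nn!$.
\end{proof}

\section{The faces of type $B$.}

\subsection{Faces and cones}

We extend each point $u=(u_1,\dots,u_n)$ of $\RR^n$ to all indices of $[-n,n]$ by
setting $u_0=0$ and $u_{-i}=-u_i$. The word ``coordinate'' refers to
$u_1,\dots,u_n$ only.

\begin{defi}
Two points $u$ and $u'$ of $\RR^n$ lie in the same \emph{face} if
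$u_i<u_k\Leftrightarrow u'_i<u'_k$ holds for all $i,k\in[-n,n]$. A point $v$ is
\emph{dominant} if $0\leq v_1\leq\dots\leq v_n$. For any $u$, let $u^+$ be the
dominant point obtained by sorting $|u_1|,\dots,|u_n|$. The \emph{type} and the
\emph{sign} of $u$ are
\[
\tp(u)=\{i\in[0,n-1]\mid u^+_i=u^+_{i+1}\},\qquad \eps(u)=(-1)^{|\tp(u)|}.
\]
\end{defi}

The faces form a finite partition of $\RR^n$. Three facts can be read off the
definition.
\begin{itemize}
\item[(a)] The type is constant on each face. It is not affected by permuting the
coordinates or by changing their signs.
\item[(b)] For each $K\subseteq[0,n-1]$, the dominant points of type $K$ form
exactly one face.
\item[(c)] We have $\eps(u)=(-1)^{n-d}$, where $d$ is the number of distinct
non-zero values among $|u_1|,\dots,|u_n|$.
\end{itemize}
By (a), the notations $\tp(F)$ and $\eps(F)$ make sense for a face $F$. For
$f\in E_n$, we abbreviate $f(\tp(u))$ to $f(u)$ and $f(\tp(F))$ to $f(F)$. By (b),
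an element of $E_n$ is determined by its values at dominant points.

\begin{defi}
The \emph{cone} of a dominant point $v\in\RR^n$ is
\[
C(v)=\{u\in\RR^n\mid u_i<u_k\ \text{whenever}\ 0\leq i<k\leq n\ \text{and}\ v_i=v_k\}.
\]
\end{defi}

This set is a union of faces. As $v$ is dominant, $C(v)$ is also defined by the
inequalities $u_i<u_{i+1}$ for $i\in\tp(v)$.

\begin{exam}
\label{E:Cone}
The point $v=(1,1)$ has type $\{1\}$, and $C(v)$ is the half-plane $u_1<u_2$. It
consists of four open sectors, of type $\emptyset$, two half-axes, of type
$\{0\}$, and half of the line $u_1=-u_2$, of type $\{1\}$. Counted with their
signs, these faces give $(4,-2,-1,0)$, which is the row $\{1\}$ of $R_2$.
\end{exam}

\subsection{The matrix $R_n$ as a sum over faces}

To explain Example~\ref{E:Cone}, we attach a signed permutation to each face.

\begin{lem}
\label{L:Std}
There is a bijection $F\mapsto(\tau_F,\tp(F))$ from the faces of $\RR^n$ to the
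pairs $(\tau,K)$ with $\tau\in\SSym n$ and $K\subseteq\Des(\tau^{-1})$, such that
\begin{equation}
\label{E:Asc}
i\notin\Des(\tau_F)\iff u_i<u_{i+1}\qquad\text{for $u\in F$ and $i\in[0,n-1]$.}
\end{equation}
\end{lem}

\begin{proof}
Take $u\in F$ and order $[-n,n]$ totally by
\[
i\prec k\iff u_i<u_k\ \text{ or }\ (u_i=u_k\text{ and }i>k).
\]
This order depends only on $F$. Let $\tau_F$ be the permutation of $[-n,n]$ such
that $\tau_F(i)<\tau_F(k)\Leftrightarrow i\prec k$. It is a signed permutation,
because $i\prec k$ is equivalent to $-k\prec-i$, and it satisfies \eqref{E:Asc}.

Now fix $\tau\in\SSym n$ and define a point $a$ by $a_i=u_{\tau^{-1}(i)}$. We have
$\tau_F=\tau$ exactly when $\tau^{-1}(i)\prec\tau^{-1}(i+1)$ for all
$i\in[-n,n-1]$, and by symmetry it is enough to test $i\in[0,n-1]$. For such an
$i$, the condition reads
\[
a_i<a_{i+1}\quad\text{or}\quad\big(a_i=a_{i+1}\text{ and }i\in\Des(\tau^{-1})\big).
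\]
So $\tau_F=\tau$ holds exactly when $a$ is dominant and
$\tp(a)\subseteq\Des(\tau^{-1})$. The map $u\mapsto a$ is a signed permutation of
the coordinates, so it permutes the faces and preserves their types. By (b), the
faces $F$ with $\tau_F=\tau$ therefore consist of one face of each type
$K\subseteq\Des(\tau^{-1})$.
\end{proof}

\begin{prop}
\label{P:Sum}
For $f\in E_n$ and $v\in\RR^n$ dominant, we have
\[
(R_nf)(v)=\sum_{F\subseteq C(v)}\eps(F)f(F),
\]
where $F$ runs over the faces contained in $C(v)$.
\end{prop}

\begin{proof}
The left-hand side is the sum of $(-1)^{|K|}f(K)$ over the pairs $(\tau,K)$ with
$K\subseteq\Des(\tau^{-1})$ and $\tp(v)\cap\Des(\tau)=\emptyset$. By
Lemma~\ref{L:Std}, these pairs correspond to the faces on which $u_i<u_{i+1}$
holds for every $i\in\tp(v)$, that is, to the faces contained in $C(v)$.
\end{proof}

\section{The divisibility result.}

\subsection{Deleting a coordinate}

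For $u\in\RR^{n+1}$ and $j\in[1,n+1]$, let $\del_j(u)\in\RR^n$ be the point
obtained by removing the coordinate $u_j$. If $u$ is dominant, so is $\del_j(u)$.
All points of a face $F$ are sent into the same face of $\RR^n$, which we call
$\del_j(F)$.

\begin{defi}
The linear map $U_n:E_n\to E_{n+1}$ is given by
\[
(U_nf)(u)=\sum_{j=1}^{n+1}f(\del_j(u))\qquad\text{for $u\in\RR^{n+1}$.}
\]
\end{defi}

The right-hand side is constant on faces and takes the same value at $u$ and
$u^+$. By (b) it depends only on $\tp(u)$, so it does define an element of
$E_{n+1}$.

\begin{exam}
The points $(1,2)$, $(0,1)$, $(1,1)$ and $(0,0)$ represent the four types of
rank~$2$. Evaluating at them, and using Example~\ref{E:R}, we get
\[
U_1=\begin{bmatrix}2&0\\1&1\\2&0\\0&2\end{bmatrix},\qquad
R_2U_1=\begin{bmatrix}4&-2\\3&-1\\4&-2\\2&0\end{bmatrix}=U_1R_1.
\]
\end{exam}

\begin{lem}
\label{L:Inj}
The map $U_n$ is injective.
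\end{lem}

\begin{proof}
Let $f\neq0$. Among the points $w\in\RR^n$ with $f(w)\neq0$, choose one whose
number $z$ of zero coordinates is maximal, and put $u=(0,w_1,\dots,w_n)$. Deleting
one of the $z+1$ zeros of $u$ gives a rearrangement of $w$. Deleting any other
coordinate leaves $z+1$ zeros, and $f$ vanishes at such a point. Hence
$(U_nf)(u)=(z+1)f(w)\neq0$.
\end{proof}

\subsection{The intertwining relation}

The next lemma is the heart of the proof.

\begin{lem}
\label{L:Fibre}
Let $v\in\RR^{n+1}$ be dominant, let $j\in[1,n+1]$, and let $G$ be a face of
$\RR^n$. Then
\[
\sum_{\substack{F\subseteq C(v)\\ \del_j(F)=G}}\eps(F)=
\begin{cases}\eps(G)&\text{if $G\subseteq C(\del_j(v))$,}\\
0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
The inequalities defining $C(v)$ that do not involve $u_j$ say exactly that
$\del_j(u)\in C(\del_j(v))$. So the sum is empty unless
$G\subseteq C(\del_j(v))$, which we now assume.

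Fix $w\in G$. Call the numbers $0,\pm w_1,\dots,\pm w_n$ \emph{marks}, and call
the components of their complement in $\RR$ \emph{gaps}. A face $F$ with
$\del_j(F)=G$ is specified by saying how $u_j$ compares with $0$ and with the
numbers $\pm u_i$ for $i\neq j$, and the order among the latter is prescribed
by~$G$. Thus each such face contains a point
\[
u=(w_1,\dots,w_{j-1},t,w_j,\dots,w_n),
\]
and two values of $t$ give the same face exactly when they are the same mark or
lie in the same gap. By (c), the face has sign $-\eps(G)$ if $t$ is a mark, and
sign $\eps(G)$ if $t$ lies in a gap.

The point $u$ belongs to $C(v)$ exactly when $u_i<t$ for all $i\in[0,j-1]$ with
$v_i=v_j$, and $t<u_k$ for all $k\in[j+1,n+1]$ with $v_k=v_j$. These bounds are
marks, and any two of them satisfy $u_i<u_k$ because $w\in C(\del_j(v))$. So $t$
ranges over a non-empty open interval, each end of which is a mark or is infinite.
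If this interval contains $m$ marks, it contains $m+1$ gaps, and the sum is
$(m+1)\eps(G)-m\,\eps(G)=\eps(G)$.
\end{proof}

\begin{prop}
\label{P:Comm}
We have $R_{n+1}U_n=U_nR_n$.
\end{prop}

\begin{proof}
Let $f\in E_n$ and let $v\in\RR^{n+1}$ be dominant. Applying
Proposition~\ref{P:Sum}, then Lemma~\ref{L:Fibre}, then Proposition~\ref{P:Sum}
again, we get
\begin{align*}
(R_{n+1}U_nf)(v)&=\sum_{j=1}^{n+1}\ \sum_{F\subseteq C(v)}\eps(F)f(\del_j(F))
=\sum_{j=1}^{n+1}\ \sum_{G\subseteq C(\del_j(v))}\eps(G)f(G)\\
&=\sum_{j=1}^{n+1}(R_nf)(\del_j(v))=(U_nR_nf)(v).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Lemma~\ref{L:Inj} and Proposition~\ref{P:Comm}, the image of $U_n$ is stable
under $R_{n+1}$, and the restriction of $R_{n+1}$ to it is conjugate to $R_n$.
Hence $\det(xI-R_n)$ divides $\det(xI-R_{n+1})$. The exponent $2^n(n!-1)$ in
Lemma~\ref{L:Red} does not decrease with $n$, so $\chi_n$ divides $\chi_{n+1}$ in
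$\QQ[x]$. Both polynomials are monic with integer coefficients, so the quotient
lies in $\ZZ[x]$.
\end{proof}

\section{Other types}

\subsection{Braids of type $A$}

Forgetting the signs gives a proof of Dehornoy's conjecture.

\begin{thrm}[Hivert, Novelli and Thibon \cite{HNT}]
For every $n\geq1$, the characteristic polynomial of $\Adj_{A_{n-1}}$ divides that
of $\Adj_{A_n}$.
\end{thrm}

\begin{proof}
Replace $\SSym n$ by the symmetric group $\mathfrak S_n$, and discard all indices
$i\leq0$, so that descent sets and types are subsets of $[1,n-1]$. A point is now
dominant if $v_1\leq\dots\leq v_n$, the point $u^+$ is obtained by sorting the
coordinates of $u$, and the integer $d$ of (c) counts the distinct coordinates.
The exponent in Lemma~\ref{L:Red} becomes $n!-2^{n-1}$, which again does not
decrease with $n$. In Lemma~\ref{L:Inj}, let $z$ be the multiplicity of the
smallest coordinate of $w$, and form $u$ by repeating that coordinate once more.
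In Lemma~\ref{L:Fibre}, the marks are $w_1,\dots,w_n$. Nothing else changes.
\end{proof}

\subsection{Braids of type $D$}

The computations of \cite[Section~4]{FF} show that divisibility fails in type $D$.
One can see where the argument above stops applying. In type $D_{n+1}$, the cone
of the origin is the chamber $|u_1|<u_2<\dots<u_{n+1}$. Deleting $u_1$ sends it
onto $0<u_2<\dots<u_{n+1}$, which is only half of the chamber of type $D_n$. So
Lemma~\ref{L:Fibre} does not carry over.

\end{document}
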